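\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tmax}{\theta_{\textup{max}}}
\newcommand{\lmax}{\lambda_{\textup{max}}}
\newcommand{\Gb}{\overline{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
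\newtheorem{rem}[thm]{Remark}
\newtheorem{assn}{Assumption}
\newtheorem{assnA}{Assumption}
\renewcommand{\theassnA}{\Alph{assnA}}

\title{A volume proof of the large deviation principle for the\\
largest eigenvalue of generalized sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Husson and McKenna on large deviations for the top eigenvalue of $M^{-1}Z^*\Gamma Z$. The entries of $Z$ are real or complex, and are either sharp sub-Gaussian, with $\Gamma$ asymptotically nonnegative, or Gaussian, with no sign condition on $\Gamma$.

The proof computes in two ways the probability that a random unit vector has Rayleigh quotient above a given level. For a fixed matrix this is essentially the volume of an ellipsoid. For a fixed vector it is a tail probability for a sum of independent variables. Spherical integrals and tilted matrix laws are not used, and the threshold at which the rate function ceases to be analytic needs no separate treatment.
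\end{abstract}

\noindent\emph{Keywords and phrases:} Large deviations, largest eigenvalue, sample covariance matrices, Rayleigh quotient

\tableofcontents

\section{Introduction}

\subsection{Our results.}

Let $Z$ be an $M\times N$ matrix with i.i.d.\ entries, let $\Gamma$ be a deterministic real diagonal matrix, and put
\begin{equation}\label{eqn:model}
H_N=\frac1M Z^*\Gamma Z .
\end{equation}
When $M$ and $N$ grow proportionally, Husson and McKenna \cite{HM24} proved a large deviation principle (LDP) for the top eigenvalue of this matrix. Informally,
\[
\P(\lmax(H_N)\approx x)\approx \exp(-NI_\sigma(x))
\]
for an explicit function $I_\sigma$. The purpose of this paper is to prove their theorem, in all its cases, by a simpler method.

The object we study is the fraction of the unit sphere on which the quadratic form of $H_N$ is large:
\begin{equation}\label{eqn:V}
V(a)=\P_e\big(\ip{e,H_Ne}\geq a\big),\qquad e\text{ uniform on the unit sphere}.
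\end{equation}
If the top eigenvalue is near $x$, and $a<x$ is not too small, then $V(a)$ is, to exponential order, the relative volume of an ellipsoid with semi-axes $\sqrt{(x-a)/(x-\lambda_j)}$. On the other hand, $\E V(a)$ is computed by fixing $e$, which turns $\ip{e,H_Ne}$ into a sum of $M$ independent terms. Markov's inequality for $V(a)$ then gives the upper bound of the LDP. For the lower bound, we choose $a$ so that the upper bound prevents every location of $\lmax(H_N)$ other than $x$ from contributing to $\E V(a)$.

The proof in \cite{HM24} tilts the law of $Z$ by a spherical integral.\footnote{Our description of that proof follows the arXiv version of February 2023.} The following parts of it disappear.
\begin{itemize}
\item The asymptotics and continuity of spherical integrals, imported there from \cite{GH22}, are replaced by an elementary volume comparison (Section \ref{subsec:quenched}).
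\item There are no tilted matrix laws to estimate. Since $V(a)\leq1$, rare events can be discarded at no cost, and exponential tightness is not needed as an input.
\item Tilting works only below a threshold $x_c$, and models with $x_c<\infty$ are reached in \cite{HM24} by a second argument, through approximating models. Here one inequality, $s-1-\log s>0$ for $s\neq1$, treats both sides of the threshold (Remark \ref{rem:xc}).
\item The two concentration proofs for the empirical measure, one Gaussian and one sub-Gaussian, are replaced by a single short argument in Hamming distance (Section \ref{subsec:concentration}).
\end{itemize}
The real and complex cases are proved together. The only random matrix theorem we import is the global law. The other inputs are the central limit theorem, the Chernoff bound, the G\"artner--Ellis theorem, Lidskii's inequality, and Hamming concentration for product measures.

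\subsection{Earlier work on large deviations of the top eigenvalue.}

For Gaussian $Z$ and $\Gamma=\Id$, the rate function appears in \cite{MV09}. Guionnet and Husson \cite{GH20} introduced tilting by spherical integrals to treat sharp sub-Gaussian entries. Maillard \cite{Mai21} used their method, at a physics level of rigor, to find $I_\sigma$ for Gaussian $Z$ and general $\Gamma$; the rigorous theorem is that of \cite{HM24}. The method has since reached general sub-Gaussian Wigner matrices \cite{CDG23} and polynomials in Gaussian matrices \cite{GHR26}. A different route, by Gaussian comparison inequalities, gives tail upper bounds for Gaussian $Z$ and $\Gamma=\Id$ \cite{Sto26}.

Our argument is a microcanonical counterpart of the method of \cite{GH20}: the spherical integral is the Laplace transform of the distribution whose tail is $V$. The ideas of averaging over a random direction, comparing a quenched with an annealed quantity, restricting to delocalized vectors, and using the upper bound to prove the lower bound all come from \cite{GH20}. The Gaussian linearization behind \eqref{eqn:mgf} is the one used in \cite{HM24}. Large deviations of $\ip{e,He}$ for a deterministic matrix $H$ were studied by Guionnet and Ma\"ida \cite{GM05} on the way to spherical integrals, and Lemma \ref{lem:quenched} is an elementary estimate of that kind. Averaged volumes of sets of vectors also underlie Austin's annealed entropy for unitary representations \cite{Aus}. The truncation in Section \ref{subsec:annealed} is the usual one from the proof of Cram\'er's theorem \cite{DZ}. Finally, using a nonlinear weight to reach points that exponential tilts miss is a familiar device in statistical mechanics \cite{CETT05}.

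\subsection{Earlier work on the limiting spectrum.}

The limit of the empirical measure of \eqref{eqn:model} goes back to Mar\v{c}enko and Pastur \cite{MP67}; we use the version of Silverstein and Bai \cite{SB95}. The description of its support is due to these works and to Silverstein and Choi \cite{SC95}. We reprove the small part of it that we need. Concentration of empirical spectral measures at speed $N^2$ originates with Guionnet and Zeitouni \cite{GZ00}. As noted in \cite{Han26} for Wigner matrices, it extends to sub-Gaussian entries by truncation, so we claim no novelty for the statement of Proposition \ref{prop:concentration}.

\subsection{Organization.}

Section \ref{sec:results} defines the rate function, states the theorem, and reduces it to an upper and a lower bound. Section \ref{sec:proof} proves these two bounds.

\subsection{Notation.}

The field $\K$ is $\R$ or $\C$, and $\beta=\dim_\R\K$. We write $r(\nu)$ for the right endpoint of the support of a measure $\nu$, and $\nu(f)=\int f\diff\nu$. The empirical spectral measure of a Hermitian matrix $T$ is $\hat\mu_T$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. The symbols $\P,\E$ refer to $Z$, and $\P_e,\E_e$ to a uniform unit vector $e\in\K^N$. We write $\E[X;B]=\E[X\mathbf 1_B]$. An event depending on $N$ is \emph{negligible} if its probability is at most $\exp(-cN^2)$ for some $c>0$ and all large $N$.

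\section{Results}\label{sec:results}

\subsection{Set-up.}

Let $M=M_N$ satisfy $M/N\to\alpha\in(0,\infty)$. The entries of $Z\in\K^{M\times N}$ are i.i.d.\ with a fixed law $\mu$, which is centered and has covariance matrix $\beta^{-1}\Id$ as a law on $\R^\beta$.

\begin{defn}
The law $\mu$ is \emph{sharp sub-Gaussian} if
\begin{equation}\label{eqn:ssg}
\int \exp(\re(\overline w z))\,\mu(\diff z)\leq \exp\Big(\frac{|w|^2}{2\beta}\Big)\qquad\text{for all }w\in\K .
\end{equation}
\end{defn}

The Gaussian law with this covariance satisfies \eqref{eqn:ssg} with equality. Throughout, $g$ denotes a variable with that Gaussian law.

\begin{assn}\label{assn:gamma}
The matrices $\Gamma=\diag(d_1,\dots,d_M)$ are real and deterministic. They satisfy $C:=\sup_N\|\Gamma\|<\infty$, $\hat\mu_\Gamma\to\rho$ weakly, and $\lmax(\Gamma)\to r(\rho)$.
\end{assn}

This is slightly weaker than the hypothesis of \cite{HM24}, where the smallest eigenvalue of $\Gamma$ must also converge to the left endpoint of $\rho$. In addition we always assume one of the following.

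\begin{assnA}\label{assn:ssg}
The law $\mu$ is sharp sub-Gaussian and $\supp\rho\subset[0,\infty)$.
\end{assnA}

\begin{assnA}\label{assn:g}
The law $\mu$ is Gaussian.
\end{assnA}

\subsection{The Dyson equation and its two branches.}

Set $\tmax=\alpha/r(\rho)$ if $r(\rho)>0$, and $\tmax=\infty$ otherwise. For $0<\theta<\tmax$, and also for non-real $\theta$, let
\[
h(\theta)=\frac1\theta+\int\frac{\alpha u}{\alpha-\theta u}\,\rho(\diff u).
\]

\begin{thm}[{\cite[Theorem 1.1]{SB95}}]\label{thm:sb}
The measures $\hat\mu_{H_N}$ converge weakly in probability to a deterministic probability measure $\sigma$. For $w$ in the upper half-plane, $G(w)=\int(w-t)^{-1}\sigma(\diff t)$ is the only solution of $h(\theta)=w$ in the lower half-plane.
\end{thm}

The next lemma is classical. A proof is included in Section \ref{subsec:branch}.

\begin{lem}\label{lem:branch}
There is $\theta_c\in(0,\tmax]$ such that $h'<0$ on $(0,\theta_c)$ and $h'>0$ on $(\theta_c,\tmax)$. The measure $\sigma$ has compact support, and $r(\sigma)=\inf_{(0,\tmax)}h$. The map $G:(r(\sigma),\infty)\to(0,\theta_c)$ is the inverse of $h|_{(0,\theta_c)}$.
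\end{lem}

Thus for $x>r(\sigma)$ we can define $\Gb(x)\in[\theta_c,\tmax]$ by
\[
\{\theta\in(0,\tmax):h(\theta)<x\}=(G(x),\Gb(x)).
\]
In words, $\Gb(x)$ is the second solution of $h(\theta)=x$ if there is one, and is $\tmax$ otherwise. This is the second branch of the Stieltjes transform used in \cite{Mai21,HM24}.

\begin{defn}
For $x\in\R$, let $A(x)$ be the area lying above the graph of $h$ and below height $x$:
\[
A(x)=\int_0^{\tmax}(x-h(\theta))_+\diff\theta .
\]
Let $I_\sigma(x)=\frac\beta2A(x)$ for $x\geq r(\sigma)$, let $I_\sigma(x)=+\infty$ for $x<r(\sigma)$, and let $D=\{I_\sigma<\infty\}$.
\end{defn}

Note that $A=0$ on $(-\infty,r(\sigma)]$. Computing the area by horizontal slices gives the formula of \cite{HM24}:
\begin{equation}\label{eqn:rate}
I_\sigma(x)=\frac\beta2\int_{r(\sigma)}^x\big(\Gb(y)-G(y)\big)\diff y,\qquad x\geq r(\sigma).
\end{equation}

\subsection{The domain and the degenerate case.}

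If $r(\rho)>0$, then $\tmax<\infty$ and $D=[r(\sigma),\infty)$. If $r(\rho)\leq0$, put $\kappa=\alpha(1-\rho(\{0\}))-1$. By dominated convergence, $\theta h(\theta)\to-\kappa$ as $\theta\to\infty$. There are then two possibilities.
\begin{enumerate}
\item If $\kappa>0$, then $h(\theta)\sim-\kappa/\theta$. Hence $r(\sigma)<0$, $A(0)=\infty$, and $\Gb(x)<\infty$ for $x<0$. So $D=[r(\sigma),0)$.
\item If $\kappa\leq0$, then $h>0$, since $\theta h(\theta)$ is strictly decreasing (or identically $1$, when $\rho=\delta_0$). Also $h(\theta)\to0$. So $r(\sigma)=0$ and $D=\{0\}$.
\end{enumerate}
The second possibility is the degenerate case, which \cite{HM24} treats apart from the main theorem. We need not exclude it. In every case,
\begin{equation}\label{eqn:domain}
x\in D,\ x>r(\sigma)\quad\Longrightarrow\quad \Gb(x)<\infty,\ \text{ and either }r(\rho)>0\text{ or }x<0 .
\end{equation}

\subsection{Main result.}

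\begin{thm}\label{thm:main}
\textbf{(Main theorem, real and complex)}
Under Assumption \ref{assn:gamma} and either Assumption \ref{assn:ssg} or Assumption \ref{assn:g}, the sequence $\lmax(H_N)$ obeys an LDP at speed $N$ with good rate function $I_\sigma$. On $D$ this function is convex and strictly increasing, and its only zero is $r(\sigma)$. When $r(\rho)>0$, we have $I_\sigma(x)/x\to\beta\tmax/2$ as $x\to\infty$.
\end{thm}

From now on we abbreviate
\[
n=\beta N,\qquad \lambda=\lmax(H_N),\qquad r=r(\sigma).
\]
The theorem reduces to two estimates.

\begin{prop}\label{prop:upper}
\textbf{(Upper bound)}
For $x<r$, the event $\{\lambda\leq x\}$ is negligible. For every $x\in\R$,
\[
\limsup_{N\to\infty}\frac2n\log\P(\lambda\geq x)\leq-A(x).
\]
\end{prop}

\begin{prop}\label{prop:lower}
\textbf{(Lower bound)}
For $x\in D$ with $x>r$, and every $\delta>0$,
\[
\liminf_{N\to\infty}\frac2n\log\P(|\lambda-x|<\delta)\geq-A(x).
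\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $A$ is convex, being an integral of convex functions, and is lower semicontinuous by Fatou's lemma. It is strictly increasing on $D$ because $\Gb>G$. By monotone or dominated convergence, $A(x)\to\infty$ as $x\to\infty$, and $A(x)/x\to\tmax$ if $\tmax<\infty$. This proves the assertions about $I_\sigma$.

The LDP upper bound is trivial for closed sets containing $r$. Any other closed set $F$ lies in $(-\infty,p]\cup[q,\infty)$, where $p<r$ and $q=\min(F\cap[r,\infty))$; omit the second interval if that intersection is empty. So Proposition \ref{prop:upper} gives the upper bound for $F$. It also shows that $\lambda\to r$ in probability, which is the local lower bound at $r$. Proposition \ref{prop:lower} gives the local lower bound at all other points of $D$.
\end{proof}

\section{Proof of the two bounds}\label{sec:proof}

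\subsection{Outline of the proof.}

Recall the volume $V(a)$ from \eqref{eqn:V}. Its annealed behavior is described by
\[
\Lambda(\theta)=\begin{cases}-\alpha\int\log(1-\theta u/\alpha)\,\rho(\diff u)&\text{if }0\leq\theta\leq\tmax,\\ +\infty&\text{if }\theta>\tmax,\end{cases}
\qquad
\Lambda^*(a)=\sup_{\theta\geq0}\,(\theta a-\Lambda(\theta)).
\]
The function $\Lambda$ is convex, and $\Lambda'(\theta)=h(\theta)-1/\theta$ on $(0,\tmax)$. If $\tmax<\infty$, then $\Lambda(\tmax)\in(-\infty,+\infty]$ is the limit of $\Lambda$ from the left. The quenched behavior is described by
\[
L(x)=\int\log(x-t)\,\sigma(\diff t),\qquad S(x,a)=L(x)-\log(x-a),\qquad x>\max(r,a).
\]

\begin{lem}\label{lem:annealed}
\textbf{(Annealed volume)}
For every $a\in\R$,
\[
\limsup_{N\to\infty}\frac2n\log\E V(a)\leq-\Lambda^*(a).
\]
If $r(\rho)>0$ or $a<0$, then $\frac2n\log\E V(a)$ converges to $-\Lambda^*(a)$.
\end{lem}

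\begin{lem}\label{lem:quenched}
\textbf{(Quenched volume)}
Fix $x>\max(r,a)$ and $\epsilon>0$. The following hold outside a negligible event.
\begin{enumerate}
\item[(i)] If $\lambda\leq x$, then $V(a)\leq\exp(-\frac n2(S(x,a)-\epsilon))$.
\item[(ii)] If $\lambda\geq x$ and $(x-a)G(x)<1$, then $V(a)\geq\exp(-\frac n2(S(x,a)+\epsilon))$.
\end{enumerate}
\end{lem}

These lemmas are proved in Sections \ref{subsec:annealed}--\ref{subsec:quenched}. The next identity connects their exponents to the area $A$, and the two bounds then follow in Sections \ref{subsec:upper} and \ref{subsec:lower}.

\begin{lem}\label{lem:identity}
For $x>r$ and finite $\theta\in[G(x),\tmax]$,
\begin{equation}\label{eqn:identity}
\int_{G(x)}^\theta(x-h(t))\diff t=\theta x-1-\log\theta-\Lambda(\theta)-L(x).
\end{equation}
When $a=x-1/\theta$, the right-hand side equals $\theta a-\Lambda(\theta)-S(x,a)$.
\end{lem}

\begin{proof}
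Both sides have derivative $x-h(\theta)$ in $\theta$, so it suffices to show that the right-hand side vanishes at $\theta=G(x)$. After this substitution, its derivative in $x$ is
\[
\big(x-h(G(x))\big)G'(x)+G(x)-L'(x)=0 .
\]
It tends to zero as $x\to\infty$, since $xG(x)\to1$ and $L(x)-\log x\to0$. The last assertion is a direct substitution.
\end{proof}

\subsection{Annealed volume.}\label{subsec:annealed}

\begin{proof}[Proof of Lemma \ref{lem:annealed}]
For a fixed unit vector $e$, the coordinates $\xi_1,\dots,\xi_M$ of $Ze$ are i.i.d., and
\[
Q:=\ip{e,H_Ne}=\frac1M\sum_{i=1}^Md_i|\xi_i|^2 .
\]
By Fubini's theorem, $\E V(a)=\E_e\P(Q\geq a)$.

\emph{Upper bound.} By independence of the entries, the law of $\xi_1$ satisfies \eqref{eqn:ssg}. Taking $g$ independent of $Z$, we get for $0\leq t<1$
\begin{equation}\label{eqn:mgf}
\E\exp\Big(\frac{\beta t}2|\xi_1|^2\Big)=\E\exp\big(\beta\sqrt t\,\re(\overline g\xi_1)\big)\leq\E\exp\Big(\frac{\beta t}2|g|^2\Big)=(1-t)^{-\beta/2}.
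\end{equation}
Under Assumption \ref{assn:g}, the two ends of \eqref{eqn:mgf} are equal for every $t<1$, and we set $d_i'=d_i$. Under Assumption \ref{assn:ssg}, we set $d_i'=\max(d_i,0)$. In both cases $d_i'\geq d_i$, the empirical measure of the $d_i'$ tends to $\rho$, and $\max_id_i'\to r(\rho)$. So for $0\leq\theta<\tmax$ and large $N$, uniformly in $e$,
\[
\frac2n\log\P(Q\geq a)\leq-\theta a-\frac1N\sum_{i=1}^M\log\Big(1-\frac{N\theta d_i'}M\Big)=-\theta a+\Lambda(\theta)+o(1).
\]
Average over $e$ and optimize over $\theta$.

\emph{Lower bound.} Since $\E_e|e_j|^4\leq3/N^2$, the set $\{\|e\|_\infty\leq N^{-1/5}\}$ has probability at least $1-3N^{-1/5}$. Fix a vector $e=e^{(N)}$ in this set at which $\P(Q\geq a)$ does not exceed its average over the set. Then $\E V(a)\geq\frac12\P(Q\geq a)$ for large $N$, and $\xi_1\to g$ in law by Lindeberg's central limit theorem.

Fix $K\geq1$. The functions $s\mapsto\E[\exp(s|\xi_1|^2);|\xi_1|\leq K]$ are monotone and converge pointwise to their continuous Gaussian counterpart, so they converge locally uniformly. Therefore, for every $\theta\in\R$,
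\[
\frac2n\log\E\Big[\exp\Big(\frac n2\theta Q\Big);\max_i|\xi_i|\leq K\Big]
\longrightarrow
\Lambda_K(\theta):=\frac{2\alpha}\beta\int\log\E\Big[\exp\Big(\frac{\beta\theta u}{2\alpha}|g|^2\Big);|g|\leq K\Big]\rho(\diff u).
\]
The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} says that if the normalized log-Laplace transforms of real random variables converge to a finite differentiable function on $\R$, then the variables obey an LDP whose rate is the Legendre transform of that function. It applies at speed $n/2$ to $Q$ conditioned on $\{\max_i|\xi_i|\leq K\}$, with limit $\Lambda_K-\Lambda_K(0)$.

Take $b>a$, with $b<0$ if $r(\rho)\leq0$. Use the LDP lower bound at the point $b'=\max(b,\Lambda_K'(0))$ of $(a,\infty)$, and undo the conditioning. This gives
\begin{equation}\label{eqn:ge}
\liminf_{N\to\infty}\frac2n\log\P(Q>a)\geq-\sup_{\theta\in\R}(\theta b'-\Lambda_K(\theta))=-\sup_{\theta\geq0}(\theta b-\Lambda_K(\theta)),
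\end{equation}
where the equality follows from the convexity of $\Lambda_K$.

It remains to remove the truncation. By monotone convergence, $\Lambda_K\uparrow\Lambda$ on $[0,\infty)$ as $K\to\infty$. There is $T>0$ with $Tb<\Lambda(T)$: either $\Lambda$ is eventually infinite, or $b<0$ and $\Lambda(T)=O(\log T)$. For large $K$ we then have $Tb-\Lambda_K(T)<0\leq-\Lambda_K(0)$, so by concavity the last supremum in \eqref{eqn:ge} is attained in $[0,T]$. In particular $\Lambda^*(b)<\infty$. For any $c>\Lambda^*(b)$, the compact sets
\[
\{\theta\in[0,T]:\theta b-\Lambda_K(\theta)\geq c\}
\]
decrease with $K$ and have empty intersection, so they are eventually empty. Hence the left-hand side of \eqref{eqn:ge} is at least $-\Lambda^*(b)$. Finally let $b\downarrow a$. The function $\Lambda^*$ is convex and finite near $a$, hence continuous there.
\end{proof}

\subsection{Concentration of measure.}\label{subsec:concentration}

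\begin{prop}\label{prop:concentration}
Let $f:\R\to\R$ be Lipschitz, with $f(t)=o(|t|)$ as $|t|\to\infty$. For every $\epsilon>0$, the event $\{|\hat\mu_{H_N}(f)-\sigma(f)|>\epsilon\}$ is negligible.
\end{prop}

We use concentration in Hamming distance \cite[Proposition 2.1.1]{Tal95}: if $X$ has $m$ i.i.d.\ coordinates and $\P(X\in\mathcal B)\geq\frac12$, then, with probability at least $1-2\exp(-k^2/m)$, some point of $\mathcal B$ differs from $X$ in at most $k$ coordinates.

\begin{proof}
We may assume that $f$ is $1$-Lipschitz. Write $|Z|=\|Z\|_F/\sqrt{MN}$, and let $H_N'$ be built from another matrix $Z'$ as in \eqref{eqn:model}. Lidskii's inequality $\sum_j|\lambda_j(T)-\lambda_j(T')|\leq\|T-T'\|_*$ for ordered eigenvalues \cite[Section III.4]{Bha97}, together with $\|XY\|_*\leq\|X\|_F\|Y\|_F$, gives
\begin{equation}\label{eqn:lip}
|\hat\mu_{H_N}(f)-\hat\mu_{H_N'}(f)|\leq\frac1N\|H_N-H_N'\|_*\leq C\,(|Z|+|Z'|)\,|Z-Z'| .
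\end{equation}
Similarly, $\E\int|t|\,\hat\mu_{H_N}(\diff t)\leq C\,\E|Z|^2=C$. Since $f(t)=o(|t|)$, Theorem \ref{thm:sb} therefore implies that $\hat\mu_{H_N}(f)\to\sigma(f)$ in probability.

Fix $\delta>0$, and choose $K>0$ with $\E[|Z_{11}|^2;|Z_{11}|>K]<\delta^2$. Let $\mathcal T$ be the set of matrices satisfying
\[
|Z|\leq2,\qquad\frac1{MN}\sum_{i,j}|Z_{ij}|^2\mathbf 1_{|Z_{ij}|>K}\leq\delta^2 .
\]
By \eqref{eqn:mgf} with $e$ a coordinate vector, $|Z_{11}|^2$ has an exponential moment. The Chernoff bound for sums of $MN$ i.i.d.\ terms thus shows that $\{Z\notin\mathcal T\}$ is negligible. In particular,
\[
\mathcal B=\{Z\in\mathcal T:|\hat\mu_{H_N}(f)-\sigma(f)|\leq\delta\}
\]
has probability at least $\frac12$ for large $N$.

Outside a negligible event, then, $Z$ lies in $\mathcal T$ and differs from some $Z'\in\mathcal B$ in at most $(\delta/K)^2MN$ entries. The restriction of any matrix in $\mathcal T$ to that many entries has norm $|\cdot|$ at most $2\delta$: entries of modulus at most $K$ contribute at most $\delta$, and so do the others. Hence $|Z-Z'|\leq4\delta$, and \eqref{eqn:lip} yields $|\hat\mu_{H_N}(f)-\sigma(f)|\leq(1+16C)\delta$. Take $\delta=\epsilon/(1+16C)$.
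\end{proof}

\subsection{Quenched volume.}\label{subsec:quenched}

\begin{proof}[Proof of Lemma \ref{lem:quenched}]
View $v\mapsto\ip{v,H_Nv}$ as a real quadratic form on $\K^N\cong\R^n$. Its eigenvalues $\lambda_1\leq\dots\leq\lambda_n=\lambda$ are those of $H_N$, each repeated $\beta$ times. In an orthonormal eigenbasis, $V(a)$ is the normalized area of
\[
\Sigma=\Big\{e\in\mathbb S^{n-1}:\sum_{j=1}^n\frac{x-\lambda_j}{x-a}\,e_j^2\leq1\Big\}.
\]
Fix $0<\tau<\min(\frac\epsilon2,\frac{x-r}{x-a})$, and set
\[
f(t)=\max\Big(\frac{x-t}{x-a},\tau\Big),\qquad c_j=f(\lambda_j).
\]
On $\supp\sigma$ we have $f(t)=(x-t)/(x-a)$. Apply Proposition \ref{prop:concentration} to $\log f$ and $1/f$. Outside a negligible event,
\begin{equation}\label{eqn:bulk}
\Big|\frac1n\sum_{j=1}^n\log c_j-S(x,a)\Big|\leq\frac\epsilon2,
\qquad\text{and}\qquad
\frac1n\sum_{j=1}^n\frac1{c_j}\leq1\ \text{ if }(x-a)G(x)<1 .
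\end{equation}
The rest of the proof is deterministic.

(i) If $\lambda\leq x$, then $c_j\leq\frac{x-\lambda_j}{x-a}+\tau$ for all $j$. So $\Sigma$ lies in the ellipsoid $\{\sum_jc_jv_j^2\leq1+\tau\}$, and so do the segments joining $\Sigma$ to the origin. These segments fill a fraction $V(a)$ of the unit ball. Comparing volumes,
\[
V(a)\leq(1+\tau)^{n/2}\prod_{j=1}^nc_j^{-1/2},
\]
and \eqref{eqn:bulk} gives the claim.

(ii) If $\lambda\geq x$, the last term of the sum defining $\Sigma$ is nonpositive. Hence $\Sigma$ contains every unit vector whose first $n-1$ coordinates lie in the ellipsoid
\[
\mathcal E=\Big\{w\in\R^{n-1}:\sum_{j<n}c_jw_j^2\leq1\Big\}.
\]
The average of $\|w\|^2$ over $\mathcal E$ is $\frac1{n+1}\sum_{j<n}c_j^{-1}$, which is at most $\frac n{n+1}$ by \eqref{eqn:bulk}. By Markov's inequality, at least a fraction $\frac1{n+1}$ of $\mathcal E$ lies in the open unit ball.

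Let $\omega_k$ be the volume of the unit ball in $\R^k$. Each hemisphere $\{\pm e_n>0\}$ contains a piece of $\Sigma$ projecting onto that part of $\mathcal E$, and projection does not increase area. So $\Sigma$ has area at least $\frac{2\omega_{n-1}}{n+1}\prod_{j<n}c_j^{-1/2}$. The whole sphere has area $n\omega_n\leq2n\omega_{n-1}$, and $c_n=\tau$. Therefore
\[
V(a)\geq\frac{\sqrt\tau}{n(n+1)}\prod_{j=1}^nc_j^{-1/2},
\]
and \eqref{eqn:bulk} gives the claim for large $N$.
\end{proof}

\subsection{Proof of the upper bound.}\label{subsec:upper}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
For $x<r$, let $f(t)=\min((t-x)_+,1)$. Then $\sigma(f)>0$, while $\hat\mu_{H_N}(f)=0$ on $\{\lambda\leq x\}$. This event is thus negligible by Proposition \ref{prop:concentration}.

The second claim is trivial for $x\leq r$, where $A(x)=0$. For $x>r$, take $\theta\in(G(x),\Gb(x))$ and $a=x-1/\theta$, so that $(x-a)G(x)<1$. Lemma \ref{lem:quenched}(ii) and Markov's inequality give, for each $\epsilon>0$, some $c>0$ such that for large $N$
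\[
\P(\lambda\geq x)\leq\exp(-cN^2)+\exp\Big(\frac n2(S(x,a)+\epsilon)\Big)\,\E V(a).
\]
Since $\Lambda^*(a)\geq\theta a-\Lambda(\theta)$, Lemmas \ref{lem:annealed} and \ref{lem:identity} now show that
\[
\limsup_{N\to\infty}\frac2n\log\P(\lambda\geq x)\leq S(x,a)-\theta a+\Lambda(\theta)=-\int_{G(x)}^\theta(x-h(t))\diff t .
\]
As $\theta\uparrow\Gb(x)$, the integral increases to $A(x)$.
\end{proof}

\subsection{Proof of the lower bound.}\label{subsec:lower}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Set
\[
\theta=\Gb(x),\qquad a=x-\frac1\theta,\qquad y_0=\max(r,a)<x .
\]
By \eqref{eqn:domain}, $\theta$ is finite and the convergence statement of Lemma \ref{lem:annealed} applies to $a$. The concave function $t\mapsto ta-\Lambda(t)$ has derivative $(x-h(t))+(\frac1t-\frac1\theta)$. This is positive on $(G(x),\theta)$ and negative on the possibly empty interval $(\theta,\tmax)$. The maximum is therefore at $\theta$, and Lemma \ref{lem:identity} gives
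\begin{equation}\label{eqn:match}
\Lambda^*(a)=\theta a-\Lambda(\theta)=A(x)+S(x,a).
\end{equation}
We also record a consequence of Lemma \ref{lem:quenched}(i) and $V(a)\leq1$. For $q>y_0$, $\epsilon>0$ and a Borel set $U\subset(-\infty,q]$, there is $c>0$ such that for large $N$
\begin{equation}\label{eqn:slice}
\E[V(a);\lambda\in U]\leq\exp(-cN^2)+\P(\lambda\in U)\exp\Big(-\frac n2(S(q,a)-\epsilon)\Big).
\end{equation}

Call a Borel set $U\subset\R$ \emph{minor} if
\[
\limsup_{N\to\infty}\frac2n\log\E[V(a);\lambda\in U]<-\Lambda^*(a).
\]
Finite unions of minor sets are minor. We exhibit three kinds of minor sets.
\begin{enumerate}
\item The half-line $(-\infty,p]$ is minor for $p<y_0$. Indeed, either $p<a$, and then $V(a)=0$ on $\{\lambda\leq p\}$, or $p<r$, and then this event is negligible.
\item The half-line $[R,\infty)$ is minor for large $R$. This follows from Proposition \ref{prop:upper}, since $V(a)\leq1$ and $A(R)\to\infty$.
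\item Every $y\geq y_0$ with $y\neq x$ has a minor neighborhood. To see this, let $p<y<q$. By \eqref{eqn:slice} and Proposition \ref{prop:upper},
\[
\limsup_{N\to\infty}\frac2n\log\E[V(a);p<\lambda<q]\leq-A(p)-S(q,a).
\]
Since $G(q)<\theta_c\leq\theta$, we may use \eqref{eqn:identity} at $q$:
\[
A(p)\geq\int_{G(q)}^\theta(q-h(t))\diff t-\theta(q-p)=\theta p-1-\log\theta-\Lambda(\theta)-L(q).
\]
Combining this with \eqref{eqn:match},
\begin{equation}\label{eqn:gap}
A(p)+S(q,a)-\Lambda^*(a)\geq\theta(p-a)-1-\log\big(\theta(q-a)\big).
\end{equation}
As $p,q\to y$, the right-hand side tends to $s-1-\log s$, where $s=\theta(y-a)\geq0$ and the value at $s=0$ is $+\infty$. This limit is positive, because $s=1+\theta(y-x)\neq1$.
\end{enumerate}
Now take $0<\delta<x-y_0$. Cover the compact set $[y_0,R]\setminus(x-\delta,x+\delta)$ by finitely many minor open intervals. One of them contains $y_0$, so together with two minor half-lines they cover the complement of $(x-\delta,x+\delta)$. That complement is therefore minor, and Lemma \ref{lem:annealed} forces
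\[
\lim_{N\to\infty}\frac2n\log\E[V(a);|\lambda-x|<\delta]=-\Lambda^*(a).
\]
Applying \eqref{eqn:slice} with $q=x+\delta$, we conclude that
\[
\liminf_{N\to\infty}\frac2n\log\P(|\lambda-x|<\delta)\geq S(x+\delta,a)-\Lambda^*(a).
\]
The left-hand side is nondecreasing in $\delta$. By \eqref{eqn:match}, the right-hand side tends to $-A(x)$ as $\delta\downarrow0$. This proves the proposition.
\end{proof}

\begin{rem}\label{rem:xc}
Here is why the threshold of \cite{HM24} never appeared. When $r(\rho)>0$, it is $x_c=\lim_{\theta\uparrow\tmax}h(\theta)$. If it is finite, then $(A+L)'=\Gb=\tmax$ on $(x_c,\infty)$, so $A+L$ is affine there. A spherical integral weights the event $\{\lambda\approx y\}$ in proportion to $\exp(\frac n2(\theta y-L(y)))$, and no linear function $\theta y$ singles out an interior point of an affine piece. The volume $V(a)$ has $\log(y-a)$ in place of $\theta y$. The strict concavity of the logarithm produces the gap in \eqref{eqn:gap} wherever $x$ lies.
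\end{rem}

\subsection{The two branches of the Dyson equation.}\label{subsec:branch}

\begin{proof}[Proof of Lemma \ref{lem:branch}]
We have
\[
\theta^2h'(\theta)=-1+\alpha\int\frac{u^2}{(\alpha/\theta-u)^2}\,\rho(\diff u).
\]
This tends to $-1$ as $\theta\to0$. It is strictly increasing on $(0,\tmax)$ unless $\rho=\delta_0$, in which case it is constant. This gives $\theta_c$. Write $h_c=\inf_{(0,\tmax)}h$.

Let $\theta\in(0,\theta_c)$. Since $h'(\theta)<0$, the function $h$ has an analytic inverse near $h(\theta)$, which is real on the real axis and sends the upper half-plane into the lower one. By the uniqueness in Theorem \ref{thm:sb}, this inverse agrees with $G$ above the real axis. Stieltjes inversion then shows that $h(\theta)\notin\supp\sigma$ and $G(h(\theta))=\theta$. Hence $r\leq h_c$, and $G$ inverts $h|_{(0,\theta_c)}$ on $(h_c,\infty)$. The same argument for small negative $\theta$ bounds $\supp\sigma$ from below.

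Suppose that $r<h_c$. Then $\theta_c=G(h_c)$ is finite, and $G$ maps a real neighborhood of $h_c$ onto a neighborhood of $\theta_c$. For $w$ in the upper half-plane, the imaginary part of $h(G(w))=w$ gives $\alpha\int u^2|\alpha/G(w)-u|^{-2}\rho(\diff u)<1$. Letting $w$ approach the real axis and using Fatou's lemma,
\[
\alpha\int\frac{u^2}{(s-u)^2}\,\rho(\diff u)\leq1\qquad\text{for all real }s\text{ near }\alpha/\theta_c .
\]
If $\theta_c<\tmax$, this contradicts $h'>0$ on $(\theta_c,\tmax)$. If $\theta_c=\tmax$, then $\alpha/\theta_c=r(\rho)>0$. By Tonelli's theorem, the left-hand side then has infinite integral in $s$ over every neighborhood of $r(\rho)$, which is again a contradiction. So $r=h_c$.
\end{proof}

\end{document}
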